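\documentclass[11pt,a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
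\newcommand{\tev}{\widetilde{\mathrm{ev}}}
\newcommand{\tcoev}{\widetilde{\mathrm{coev}}}
\newcommand{\rev}{\mathrm{rev}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\FPdim}{FPdim}

\title{Generalised Orbifolds and Relative Drinfeld Centres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An orbifold datum $\A$ in a ribbon category $\C$ has an associated ribbon category $\C_\A$ of line defects. For the datum defined by a $G$-crossed extension of $\C$, this category is known to be the $G$-equivariantisation. We extend this result to all orbifold data in all idempotent-complete additive ribbon categories. From a pivotal category $\cS$ which is central and, in a suitable sense, separable over $\C$, we construct an orbifold datum $\A$ and an explicit ribbon equivalence from the Drinfeld centre of $\cS$ relative to $\C$ to $\C_\A$. We then show that every orbifold datum arises in this way. It follows that simple orbifolds of non-semisimple modular categories are modular and lie in the same Witt class.
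\end{abstract}

\tableofcontents

\section{Introduction}

Many ways of passing from one ribbon category to another can be understood as gauging a symmetry of a three-dimensional topological field theory. The generalised orbifold construction of \cite{CRS1,CRS2} describes such gaugings without asking the symmetry to be a group. Its algebraic input is an orbifold datum $\A$ in a ribbon category $\C$, and its output is the ribbon category $\C_\A$ of line defects \cite{MR1}.

Heinrich, Plavnik, Runkel and Watkins computed $\C_\A$ for one family of orbifold data, with no semisimplicity assumption \cite[Thm.\,5.1]{HPRW}. They start from an idempotent-complete additive $G$-crossed ribbon category $\hat\B=\bigoplus_{g\in G}\B_g$ in which $|G|$ is invertible and each $\B_g$ has an object whose dimension is an invertible square. For the resulting orbifold datum $\A$ in $\B=\B_e$ they give an explicit ribbon equivalence $\hat\B^G\to\B_\A$. For fusion categories this was obtained independently in \cite{CH}. The present paper determines, in the generality of \cite{HPRW}, all orbifold data together with their categories of line defects.

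\medskip

We first describe the categories which take the place of $\hat\B$ and $\hat\B^G$. A \emph{central extension} of $\C$ is a pivotal category $\cS$ with a pivotal functor $\C\to\cS$ that lifts to a braided functor $\C^\rev\to\Z(\cS)$. Its \emph{relative centre} $\Z_\C(\cS)$ is the centraliser of the image of $\C^\rev$ in the Drinfeld centre $\Z(\cS)$. We call the extension \emph{separable} (Definition~\ref{def:sep}) if
\begin{itemize}
\item as a $\C$-module category, $\cS$ consists of the modules over a $\Delta$-separable symmetric Frobenius algebra in $\C$,
\item the resulting $\C$-valued trace on $\cS$ is compatible with left and right partial traces, and
\item one scalar, the relative dimension of $\cS$ over $\C$, is invertible.
\end{itemize}
For $\cS=\hat\B$ the relative centre is $\hat\B^G$ and the relative dimension is $|G|$. In general there is neither a group nor a grading, and $\C\to\cS$ need not be full. Our main result is:

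\medskip
\noindent\textbf{Theorem.} (Theorem~\ref{thm:main})
\textit{Let $\C$ be an idempotent-complete additive ribbon category. Every separable extension $\cS$ of $\C$ defines an orbifold datum $\A$ in $\C$, and there is an explicit ribbon equivalence $\Z_\C(\cS)\to\C_\A$. Conversely, every orbifold datum in $\C$ is isomorphic to one obtained in this way.}

\medskip

This has the following consequences.
\begin{itemize}
\item Every orbifold datum has a unit, although the axioms do not ask for one. Two of the seven axioms for line defects are redundant (Remark~\ref{rem:redundant}).
\item The $G$-grading in \cite{HPRW} can be replaced by a finite decomposition into $\C$-module categories, with numerical hypotheses of the same kind (Theorem~\ref{thm:crit}). The theorem of \cite{HPRW} is a special case. If $\End(\one)$ is a field, its two invertibility hypotheses are also necessary for $\hat\B$ to be separable (Corollary~\ref{cor:G}).
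\item If $\C$ is a modular tensor category, not necessarily semisimple, and $\A$ is simple, then $\C_\A$ is modular and Witt equivalent to $\C$ (Theorem~\ref{thm:modular}).
\end{itemize}

We close the introduction by comparing with earlier work. Central extensions are the pivotal module tensor categories of \cite{HPT}, and are closely related to enriched monoidal categories \cite{MP}. Relative centres are studied in \cite{KZ1,LW1}. That orbifold data and $\C_\A$ should be described in these terms was suggested in \cite[Sec.\,1]{MR1}, where the idea is credited to Penneys and Reutter, and in \cite[Sec.\,1]{MR2}. A semisimple analogue without pivotal structures, in which the unit is part of the data, is \cite[Lem.\,2.1.4]{De}.

The closest result is due to Mulevi\v{c}ius \cite{Mu} and concerns modular \emph{fusion} categories. For these, $\C_\A$ is modular by \cite{MR1}. Mulevi\v{c}ius identifies it with a centraliser in the centre of an auxiliary category $\C^1_\A$, and proves that the categories $\C_\A$ are exactly the modular fusion categories Witt equivalent to $\C$. He also shows that $\A$ can be traded for a unital datum with an equivalent category of line defects. This uses semisimplicity and non-degeneracy of the braiding, neither of which is available here. We borrow the category $\C_\A^1$. Our key step is to show that it is equivalent to the category of modules over the algebra in $\A$, which produces a unit for $\A$ itself. The idea that adjunctions can force a unit to exist appears, in a different setting, in \cite{St}. The compatibility of a module trace with a pivotal structure is modelled on \cite{Sch}.

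\subsection*{Conventions}

Throughout, $\C$ is an idempotent-complete additive ribbon category, and all functors are additive. No ground field is assumed before Section~\ref{sec:modular}. We suppress associators, unitors and the coherence isomorphisms of monoidal functors.

The duality morphisms of a pivotal category are $\ev_X\colon X^*\otimes X\to\one$, $\coev_X\colon\one\to X\otimes X^*$, $\tev_X\colon X\otimes X^*\to\one$ and $\tcoev_X\colon\one\to X^*\otimes X$. The left partial trace $\tr^l_X$ is formed with $\ev_X,\tcoev_X$, and the right partial trace $\tr^r_X$ with $\tev_X,\coev_X$. In the braiding $c_{U,V}$ we say that $U$ passes over $V$. Since $\C$ is ribbon,
\begin{equation}\label{eq:rib}
\tr^l_W(g)=\tr^r_W\big(c_{W,U}\circ g\circ c_{W,V}^{-1}\big)\qquad\text{for all } g\colon W\otimes V\to W\otimes U \text{ in }\C .
\end{equation}
As in \cite{HPRW}, the product of a tensor product $A\otimes B$ of algebras uses $c_{B,A}$.

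\section{Central extensions and module categories}

In this section we define central extensions and collect the facts on modules over Frobenius algebras that we need.

\subsection{Central extensions and relative centres}

\begin{definition}
A \emph{central extension} of $\C$ is an idempotent-complete additive pivotal category $\cS$, with a pivotal monoidal functor $F\colon\C\to\cS$ and natural isomorphisms $\sigma_{X,U}\colon X\otimes FU\to FU\otimes X$, for $X\in\cS$ and $U\in\C$, such that
\begin{gather*}
\sigma_{X\otimes Y,U}=(\sigma_{X,U}\otimes\id)(\id\otimes\sigma_{Y,U}),\qquad
\sigma_{X,U\otimes V}=(\id\otimes\sigma_{X,V})(\sigma_{X,U}\otimes\id),\\
\sigma_{FV,U}=F(c_{V,U}).
\end{gather*}
\end{definition}

Objects of $\Z(\cS)$ are pairs $(Z,e)$ with a half-braiding $e_X\colon Z\otimes X\to X\otimes Z$. The conditions on $\sigma$ say that $U\mapsto(FU,\sigma_{-,U}^{-1})$ is a braided functor $\C^\rev\to\Z(\cS)$. The \emph{relative centre} $\Z_\C(\cS)$ is the centraliser of its image, that is, the full subcategory of all $(Z,e)$ with
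\[
e_{FU}=\sigma_{Z,U}\qquad\text{for all }U\in\C .
\]
It is closed under tensor products and duals, so it is braided and pivotal. It is ribbon if and only if the twists $\theta^l=\tr^l_Z(e_Z)$ and $\theta^r=\tr^r_Z(e_Z)$ agree on every object.

\begin{lemma}\label{lem:arc}
For $(Z,e)\in\Z(\cS)$ and any morphism $f\colon Z\otimes X\to Z\otimes Y$ in $\cS$,
\[
\tr^r_Z(e_Y\circ f\circ e_X^{-1})=\tr^l_Z\big(((\theta^l)^{-1}\otimes\id)\circ f\circ(\theta^r\otimes\id)\big).
\]
\end{lemma}

\begin{proof}
Let $\bar e$ be the half-braiding of $Z^*$, and substitute $f\otimes\id_{Z^*}=\bar e_{Z\otimes Y}(\id\otimes f)\bar e_{Z\otimes X}^{-1}$ on the left. As $\tev_Z$ and $\coev_Z$ are morphisms in $\Z(\cS)$, the crossings with $X$ and $Y$ cancel, leaving
$(\tev_Z\bar e_Z\otimes\id_Y)(\id\otimes f)(\bar e_Z^{-1}\coev_Z\otimes\id_X)$.
Now use the identities $\tev_Z\bar e_Z=\ev_Z(\id\otimes(\theta^l)^{-1})$ and $\bar e_Z^{-1}\coev_Z=(\id\otimes\theta^r)\tcoev_Z$, which hold in every braided pivotal category.
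\end{proof}

\subsection{Bimodules as functors}

Fix a $\Delta$-separable symmetric Frobenius algebra $(A,\mu,\eta,\Delta,\varepsilon)$ in $\C$; thus $\mu\Delta=\id$. Let $\M$ be the category of left $A$-modules in $\C$, and write $m\in\M$ for the regular module. The category $\M$ is idempotent-complete and is a right $\C$-module category via $X\lhd U=X\otimes U$. By separability, each $X\in\M$ is a retract of the free module $m\lhd X$.

We call a functor $K\colon\M^{\times n}\to\M$ \emph{$n$-linear} if it carries in each variable a module functor structure
\[
\kappa_i^U\colon K(\dots,X_i,\dots)\lhd U\to K(\dots,X_i\lhd U,\dots),
\]
natural in all arguments, such that
\begin{equation}\label{eq:multi}
\kappa_i^U\circ(\kappa_j^V\lhd U)=\kappa_j^V\circ(\kappa_i^U\lhd V)\circ(\id\lhd c_{V,U})\qquad\text{for } i<j .
\end{equation}
A natural transformation is $n$-linear if it commutes with all $\kappa_i$. An $A$-$A^{\otimes n}$-bimodule $B$ defines the $n$-linear functor $B\otimes_{A^{\otimes n}}(X_1\otimes\dots\otimes X_n)$, where $\kappa_i^U$ moves $U$ under $X_n,\dots,X_{i+1}$.

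\begin{lemma}\label{lem:EW}
This assignment is an equivalence from $A$-$A^{\otimes n}$-bimodules to $n$-linear functors, with inverse $K\mapsto K(m,\dots,m)$.
\end{lemma}

\begin{proof}
The composites $K(\dots,\mu,\dots)\circ\kappa_i^A$ are $n$ right actions on $K(m,\dots,m)$, and by \eqref{eq:multi} they combine to an action of $A^{\otimes n}$. The coequaliser $m\lhd(A\otimes X)\rightrightarrows m\lhd X\to X$ is split in $\M$ by $\Delta$ and the coaction, so every functor preserves it. Using it in each variable gives an $n$-linear isomorphism $K(m,\dots,m)\otimes_{A^{\otimes n}}(X_1\otimes\dots\otimes X_n)\cong K(X_1,\dots,X_n)$, natural in $K$. The other composite is the identity up to the unit isomorphism.
\end{proof}

Under this equivalence, the tensor product $\otimes_i$ over the $i$-th copy of $A$ becomes substitution into the $i$-th variable. Substitutions into two different variables commute, and on bimodules this is the braiding in which the strand of the later variable passes over. From now on we identify the category ${}_A\C_A$ of bimodules with the category of linear endofunctors of $\M$, and write $MN$ for $M\otimes_AN$.

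\subsection{Weighted duals and traces}\label{sec:weights}

Fix also an invertible $\nu\in\End_{AA}(A)$. Acting with $\nu\eta$ gives a linear natural automorphism $\nu_X$ of each $X\in\M$.

The bimodules between the algebras $\one$, $A$ and $A\otimes A$ form a pivotal 2-category, whose duality morphisms are built from those of $\C$ and the (co)actions \cite[Sec.\,4]{CR}. We modify them as follows. Give the three algebras the weights $\id$, $\nu$ and $\nu\otimes\nu$. Multiply each $\tev$ and $\tcoev$ by the weight of the region inside the cap or cup and by the inverse weight of the region outside. The extra factors cancel in zig-zags and between nested caps or cups, so the result is again pivotal. We always use this weighted structure, and denote its partial traces by $\Tr^l$ and $\Tr^r$.

Regarding $X\in\M$ as an $A$-$\one$-bimodule, we obtain for each $f\colon X\lhd V\to X\lhd U$ in $\M$ a morphism in $\C$,
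\begin{equation}\label{eq:t}
t_X(f):=\Tr^l_X(f)=\tr^l_X\big((\nu_X\otimes\id)\circ f\big)\colon V\to U .
\end{equation}

\begin{lemma}\label{lem:t}
\begin{enumerate}
\item The family $t$ is cyclic in $X$. It commutes with composition, tensoring and right partial traces in $\C$ performed on $U$ and $V$. Moreover $t_{X\lhd W}=\tr^l_W\circ t_X$ and $t_{MX}=t_X\circ\Tr^l_M$ for $W\in\C$ and $M\in{}_A\C_A$.
\item If $g\in\End_\M(X)$ satisfies $t_X(f\circ(g\lhd V))=0$ for all $U$, $V$ and $f$, then $g=0$.
\item $t_m(f)=(\varepsilon\nu\otimes\id)\circ f\circ(\eta\otimes\id)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 holds for partial traces in any pivotal 2-category. For part 2 take $V=X^*\otimes_AX$, $U=\one$ and $f=\tev_X\otimes\id_X$. The trace is then $\ev_X\circ(g^*\otimes\id)$, which determines $g$. For part 3, note that $f$ is right multiplication by $f\circ(\eta\otimes\id)$. Since $A$ is symmetric, the trace in \eqref{eq:t} can be computed with the pairing $\varepsilon\mu$ and the copairing $\Delta\eta$, and the claim follows from $\mu\Delta=\id$.
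\end{proof}

Let $Q\colon\mathcal P\to{}_A\C_A$ be a monoidal functor from a pivotal category. Identify $Q(Y^*)$ with $Q(Y)^*$ so that $Q$ preserves $\ev_Y$ and $\coev_Y$. Then
\[
Q(\tcoev_Y)=(\id\otimes\gamma_Y)\circ\tcoev_{Q(Y)}
\]
for a unique automorphism $\gamma_Y$ of $Q(Y)$. The family $\gamma$ is the ratio of two monoidal natural isomorphisms $Q(Y)\to Q(Y)^{**}$, so it is a monoidal natural automorphism of $Q$. We call it the \emph{anomaly} of $Q$. The functor $Q$ is pivotal if and only if $\gamma=\id$. Write $\Tr^Q_Y$ for the left partial trace formed with $Q(\ev_Y)$ and $Q(\tcoev_Y)$.

\begin{lemma}\label{lem:anomaly}
For $X\in\M$ and $f\colon Q(Y)X\lhd V\to Q(Y)X\lhd U$ we have
\[
t_X(\Tr^Q_Yf)=t_{Q(Y)X}\big(f\circ((\gamma_Y)_X\lhd V)\big).
\]
Hence $\gamma_Y=\id$ if and only if $t_X(\Tr^Q_Yf)=t_{Q(Y)X}(f)$ for all $X$ and $f$.
\end{lemma}

\begin{proof}
The formula follows from the definition of $\gamma$ and Lemma~\ref{lem:t}(1). The second claim follows from Lemma~\ref{lem:t}(2).
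\end{proof}

\section{Orbifold data and line defects in terms of functors}\label{sec:orb}

Here we use Lemma~\ref{lem:EW} to rewrite the definitions of \cite{CRS2,MR1}, following the conventions of \cite[Sec.\,3]{HPRW}. The translation is spelled out in Section~\ref{sec:dict}.

Let $T$ be an $A$-$(A\otimes A)$-bimodule and let $X*Y=T\otimes_{A\otimes A}(X\otimes Y)$ be its bilinear functor. Put $L_X=X*-$ and $R_X=-*X$. Let $L_\nu=\nu_m*-$ and $R_\nu=-*\nu_m$, which are endomorphisms of $L_m$ and $R_m$.

\subsection{Crossings}

A \emph{1-crossing} for $M\in{}_A\C_A$ is a bilinear natural isomorphism $s_{X,Y}\colon M(X*Y)\to MX*Y$. It has two mates,
\begin{align*}
s^*&\colon M^*(X*Y)\xrightarrow{\coev}M^*(MM^*X*Y)\xrightarrow{M^*s^{-1}}M^*M(M^*X*Y)\xrightarrow{\ev}M^*X*Y,\\
s^\vee&\colon M^*X*Y\xrightarrow{\tcoev}M^*M(M^*X*Y)\xrightarrow{M^*s}M^*(MM^*X*Y)\xrightarrow{\tev}M^*(X*Y).
\end{align*}
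A \emph{2-crossing} $M(X*Y)\to X*MY$ and its mates are defined in the same way. Finally, a bilinear natural isomorphism $s_{X,Y}\colon X*MY\to NX*Y$ has the mates
\begin{equation}\label{eq:mates}
\begin{aligned}
s^*&\colon X*M^*Y\xrightarrow{\coev_N}NN^*X*M^*Y\xrightarrow{s^{-1}}N^*X*MM^*Y\xrightarrow{\tev_M}N^*X*Y,\\
s^\vee&\colon N^*X*Y\xrightarrow{\coev_M}N^*X*MM^*Y\xrightarrow{s}NN^*X*M^*Y\xrightarrow{\tev_N}X*M^*Y.
\end{aligned}
\end{equation}
In all three cases we call $s$ \emph{dualisable} if $s^*$ and $s^\vee$ are mutually inverse.

Given $i$-crossings $s$ for $M$ and $s'$ for $N$, the functor $MN$ has the $i$-crossing $s\circ Ms'$. The next lemma is an instance of doctrinal adjunction \cite{Ke}.

\begin{lemma}\label{lem:doc}
An $i$-crossing $s$ for $M$ is dualisable if and only if $M^*$ has an $i$-crossing $s'$ such that all four duality morphisms of $M$ commute with the crossings. In this case $s'=s^*$. Dualisable crossings are closed under composition, duals and retracts.
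\end{lemma}

\begin{proof}
By the zig-zag identities, each of $\ev$ and $\coev$ commutes with the crossings if and only if $s'=s^*$. Likewise $\tev$ does so if and only if $s^\vee s'=\id$, and $\tcoev$ if and only if $s's^\vee=\id$. This proves the criterion, which is visibly stable under composition and duals. If $f\colon M\to N$ commutes with crossings, then $f^*$ commutes with both mates. This gives the claim for retracts.
\end{proof}

\subsection{The definitions}

\begin{definition}\label{def:orb}
An \emph{orbifold datum} $\A=(A,\nu,*,a,\phi)$ consists of $A$, $\nu$ and $*$ as above, a trilinear natural isomorphism $a_{X,Y,Z}\colon X*(Y*Z)\to(X*Y)*Z$, and an invertible $\phi\in\End(\one)$, such that:
\begin{itemize}
\item[(P)] $a$ satisfies the pentagon identity;
\item[(L1)] $a_{m,Y,Z}\colon L_m(Y*Z)\to L_mY*Z$ is dualisable;
\item[(L2)] $a_{X,m,Z}\colon X*L_mZ\to R_mX*Z$ is dualisable;
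\item[(B)] $\Tr^l(L_\nu)=\Tr^l(R_\nu)=\Tr^r(L_\nu)=\phi^{-1}\id$.
\end{itemize}
Two orbifold data with the same $A,\nu,\phi$ are \emph{isomorphic} if their products are related by a bilinear natural isomorphism compatible with $a$.
\end{definition}

\begin{definition}\label{def:lines}
An object of the category $\C_\A$ of \emph{line defects} is a bimodule $M$ with a dualisable 1-crossing $s^1$ and a dualisable 2-crossing $s^2$ such that
\begin{align}
a\circ s^1_{X,Y*Z}&=(s^1_{X,Y}*Z)\circ s^1_{X*Y,Z}\circ Ma,\tag{T1}\\
a\circ(X*s^1_{Y,Z})\circ s^2_{X,Y*Z}&=(s^2_{X,Y}*Z)\circ s^1_{X*Y,Z}\circ Ma,\tag{T2}\\
a\circ(X*s^2_{Y,Z})\circ s^2_{X,Y*Z}&=s^2_{X*Y,Z}\circ Ma.\tag{T3}
\end{align}
Morphisms are bimodule morphisms which commute with both crossings.
\end{definition}

The tensor product of $\C_\A$ is composition. The dual of $(M,s^1,s^2)$ is $(M^*,s^{1*},s^{2*})$, with the duality morphisms of Section~\ref{sec:weights}. The braiding is
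\begin{equation}\label{eq:braid}
c_{M,N}=\phi\cdot\Tr^r_T(\beta),
\end{equation}
where $\beta\colon MN\otimes_0T\to NM\otimes_0T$ is given by
\[
MN(X*Y)\xrightarrow{Ms^1}M(NX*Y)\xrightarrow{s^2}NX*MY\xrightarrow{(s^1)^{-1}}N(X*MY)\xrightarrow{N(s^2)^{-1}}NM(X*Y).
\]
The twist is the partial trace of the braiding. That these structures make $\C_\A$ a ribbon category (cf.\ \cite[Prop.\,3.3]{HPRW}) will also follow from Theorem~\ref{thm:main}.

\subsection{Comparison with the diagrammatic axioms}\label{sec:dict}

In \cite[Def.\,3.1]{HPRW} an orbifold datum is a tuple $(A,T,\alpha,\overline\alpha,\psi,\phi)$ subject to conditions (O1)--(O8); a version of these in components can be found in \cite[Sec.\,2]{MR2}. Put $\nu=\psi^2$. Our weighted duals are then isomorphic to those of \cite{HPRW}, where the weights are shared evenly between the four duality morphisms.

A subscript on $\nu$ or $\psi$ will indicate the $A$-action through which it is inserted. Let $x$ and $y$ be the actions contracted in $T\otimes_2T$ and $T\otimes_1T$, and put $a=\nu_y\circ\alpha$.
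\begin{itemize}
\item (O2) and (O3) say that $a$ is invertible with inverse $\nu_x\circ\overline\alpha$.
\item (O1) is (P). The side of the pentagon with three vertices creates one more contracted action than the other side, which accounts for the factor $\psi^2$ in (O1).
\item The bimodules $L_m$ and $R_m$ are $T$ with its first, respectively second, right action forgotten. So the mates in (L1) and (L2) are $\alpha$ and $\overline\alpha$ with two legs bent. In a composite of two mates, the factors $\nu_x,\nu_y$ cancel against the weights of the duality morphisms. One factor $\nu$ remains on the 2-stratum enclosed between the two vertices, and one on the 2-stratum which the move reconnects. Thus (L2) is (O4),\,(O5) and (L1) is (O6),\,(O7).
\item An element $z\in\End_{AA}(A)$ is determined by $\varepsilon\nu z$. For the three traces in (B), this morphism is the trace in $\C$ of the action $2$, $1$ or $0$ on $T$, with $\nu$ inserted on the other two actions. Thus (B) is (O8).
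\end{itemize}
The description in the last point also shows that, for every bimodule $T$,
\begin{equation}\label{eq:bubble}
\Tr^r(L_\nu)=\Tr^r(R_\nu)=\Tr^r_T(\id).
\end{equation}

For a line defect $(M,\tau_1,\tau_2,\overline{\tau_1},\overline{\tau_2})$ as in \cite[Def.\,3.2]{HPRW}, let $x$ and $y$ be the actions contracted in $M\otimes_0T$ and $T\otimes_iM$, and let $z$ be the free right action on $M$ in the latter. Put
\[
s^i=\psi_z^{-1}\psi_y^2\circ\tau_i\circ\psi_x .
\]
This is the rescaling used for $\alpha$, conjugated by the right action of $\psi$ on $M$. The conjugation does not affect the axioms, and it absorbs the insertions $\omega_i$ in the tensor product and tensor unit of \cite{HPRW}. As before, (T4),\,(T5) there say that $(s^i)^{-1}=\psi_x\circ\overline{\tau_i}\circ\psi_z$, conditions (T1)--(T3) take the form above, and (T6),\,(T7) express dualisability.

The diagram for the braiding in \cite{HPRW} is a $T$-loop which $M$ crosses by $\tau_2,\overline{\tau_2}$ and $N$ by $\tau_1,\overline{\tau_1}$. It carries $\psi^2$ on its four closed 2-strata and $\psi$ on the two strata between $M$ and $N$. After substituting $s^i$, what remains of these factors is $\nu_0^{-1}\nu_1\nu_2$ on the loop. This is the weight in $\Tr^r_T$, so the diagram equals \eqref{eq:braid}.

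In summary, an orbifold datum in the sense of \cite{HPRW} is an orbifold datum in our sense together with a square root of $\nu$, and the two categories of line defects agree. We will never need the square root. That it can be avoided was anticipated in a footnote in \cite[Sec.\,4]{HPRW}.

\section{Orbifold data from separable extensions}

Let $\cS$ be a central extension. It is a right $\C$-module category via $X\lhd U=X\otimes FU$. Suppose we are given $(A,\nu)$ and an equivalence of module categories $H\colon\cS\to\M$. We use $H$ to identify $\cS$ with $\M$. In particular $m\in\cS$, and the traces $t_X$ are defined on $\cS$.

\begin{definition}\label{def:sep}
The central extension $\cS$, together with $A$, $\nu$, $H$ and an invertible $\phi\in\End_\C(\one)$, is a \emph{separable extension} if for all $f\colon X\otimes FV\to X\otimes FU$ in $\cS$
\begin{align}
t_X(f)&=t_\one\big(\tr^l_X(f)\big),\tag{S1}\\
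t_X(f)&=t_\one\big(\tr^r_X(\sigma_{X,U}\circ f\circ\sigma_{X,V}^{-1})\big),\tag{S2}
\end{align}
and if the \emph{relative dimension} $\tr^l_m(\nu_m)\in\End_\cS(\one)$ satisfies
\begin{equation}
\tr^l_m(\nu_m)=F(\phi^{-1}).\tag{S3}
\end{equation}
\end{definition}

A numerical criterion for these conditions is given in Theorem~\ref{thm:crit}. We do not assume them until they are mentioned.

The tensor product of $\cS$ is bilinear, with $\kappa_1^U=\id_X\otimes\sigma_{Y,U}$ and $\kappa_2^U=\id$. Indeed, \eqref{eq:multi} follows from $\sigma_{FV,U}=F(c_{V,U})$. Its bimodule is $T=H(m\otimes m)$. The associator is trilinear because $\sigma$ is multiplicative in its first argument. Left and right multiplication are monoidal functors
\[
L\colon\cS\to{}_A\C_A,\qquad R\colon\cS^{\otimes\mathrm{op}}\to{}_A\C_A,
\]
where in $\cS^{\otimes\mathrm{op}}$ the tensor product is reversed and the two pairs of duality morphisms are exchanged. Let $\gamma$ be the anomaly of $R$.

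\begin{lemma}\label{lem:LR}
\begin{enumerate}
\item $L$ is pivotal if and only if \textup{(S1)} holds, and $R$ is pivotal if and only if \textup{(S2)} holds.
\item $R$ is pivotal if and only if $\gamma_m=\id$.
\item The morphisms $z_X=(\gamma_X)_\one\colon X\to X$ form a linear natural automorphism of $\Id_\cS$, and the right-hand side of \textup{(S2)} equals $t_X(f\circ(z_X\otimes\id))$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $f\colon X\otimes Y\otimes FV\to X\otimes Y\otimes FU$ put $f^\sigma=(\id\otimes\sigma_{Y,U})f(\id\otimes\sigma_{Y,V}^{-1})$. By Lemma~\ref{lem:anomaly}, $L$ and $R$ are pivotal if and only if, for all $X$, $Y$ and $f$,
\begin{equation}\label{eq:LR}
t_{X\otimes Y}(f)=t_Y(\tr^l_Xf)\qquad\text{and}\qquad t_{X\otimes Y}(f)=t_X(\tr^r_Yf^\sigma),
\end{equation}
respectively. Setting $Y=\one$ in the first equation gives (S1), and setting $X=\one$ in the second gives (S2). Conversely, apply (S1), respectively (S2), to both sides of the equation and use that a partial trace over $X\otimes Y$ is an iterated partial trace. This proves part 1.

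For $W\in\C$, Lemma~\ref{lem:t}(1) and \eqref{eq:rib} give
\[
t_{X\otimes FW}(f)=\tr^l_W\big(t_X(f)\big)=\tr^r_W\big(c_{W,U}\circ t_X(f)\circ c_{W,V}^{-1}\big)=t_X(\tr^r_{FW}f^\sigma).
\]
Hence $\gamma_{FW}=\id$. As $\gamma$ is monoidal and natural, and every object is a retract of some $m\otimes FW$, part 2 follows. For the same reason $z$ is natural and $z_{X\otimes FW}=z_X\otimes\id$. The last claim is Lemma~\ref{lem:anomaly} at the object $\one$.
\end{proof}

\begin{proposition}\label{prop:axioms}
Assume \textup{(S1)}. Then $(A,\nu,\otimes,\id,\phi)$ satisfies \textup{(P)} and \textup{(L1)}. It satisfies \textup{(L2)} if and only if \textup{(S2)} holds. In that case it satisfies \textup{(B)} if and only if \textup{(S3)} holds.
\end{proposition}

\begin{proof}
Condition (P) is clear. Since $L$ is pivotal, we may take $L_m^*=L_{m^*}$, with duality morphisms obtained by applying $L$ to those of $m$. These commute with the identity 1-crossings, so (L1) follows from Lemma~\ref{lem:doc}.

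For (L2), identify $R_m^*=R_{m^*}$ as in the definition of $\gamma$. Then $\coev_{R_m}=R(\tcoev_m)$, and $R(\coev_m)=(\id\otimes\gamma_m)\tcoev_{R_m}$. For $s=\id_{X\otimes m\otimes Y}$, the mates \eqref{eq:mates} are the following endomorphisms of $X\otimes m^*\otimes Y$:
\begin{align*}
s^*&=\id_X\otimes\big[(\id\otimes\tev_m)(\tcoev_m\otimes\id)\big]\otimes\id_Y=\id,\\
s^\vee&=\big[((\tev_{R_m})_X\otimes\id_{m^*})(\id_{X\otimes m^*}\otimes\coev_m)\big]\otimes\id_Y=(\gamma_m^*)_X\otimes\id_Y .
\end{align*}
So (L2) is equivalent to $\gamma_m=\id$, and by Lemma~\ref{lem:LR} to (S2).

Now let $L$ and $R$ both be pivotal, and let $D^l,D^r\in\End_\cS(\one)$ be the left and right traces of $\nu_m$. Then
\[
\Tr^l(L_\nu)=L(D^l),\quad\Tr^r(L_\nu)=L(D^r),\quad\Tr^l(R_\nu)=R(D^r),\quad\Tr^r(R_\nu)=R(D^l).
\]
By \eqref{eq:bubble} we have $L(D^r)=R(D^l)$. Evaluating at $\one$ gives $D^r=D^l$, so all four traces equal $R(D^l)$. Since $\phi^{-1}\id=R(F(\phi^{-1}))$, condition (B) is equivalent to $D^l=F(\phi^{-1})$.
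\end{proof}

In particular, we have shown:

\begin{theorem}\label{thm:datum}
For every separable extension $\cS$, the tuple $\A_\cS:=(A,\nu,\otimes,\id,\phi)$ is an orbifold datum in $\C$.
\end{theorem}

\section{Equivalence}

We can now state the main theorem.

\begin{theorem}\label{thm:main}
Let $\C$ be an idempotent-complete additive ribbon category.
\begin{enumerate}
\item Let $\cS$ be a separable extension of $\C$ and $\A=\A_\cS$. Then $\Z_\C(\cS)$ is a ribbon category, and
\[
E\colon\Z_\C(\cS)\to\C_\A,\qquad(Z,e)\mapsto\big(L_Z,\ s^1_{X,Y}=\id,\ s^2_{X,Y}=e_X\otimes\id_Y\big),\qquad f\mapsto L(f),
\]
is a ribbon equivalence. The bimodule underlying $E(Z,e)$ is $H(Z\otimes m)$.
\item Every orbifold datum in $\C$ is isomorphic to $\A_\cS$ for some separable extension $\cS$.
\end{enumerate}
\end{theorem}

Part 2 is proved in Section~\ref{sec:converse}. We prove part 1 in three steps: $E$ is a pivotal functor, it respects braiding and twist, and it is an equivalence.

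\subsection{The functor \texorpdfstring{$E$}{E}}

\begin{lemma}
$E$ is a well-defined pivotal monoidal functor.
\end{lemma}

\begin{proof}
The identity is a 1-crossing for $L_Z$. For any natural isomorphism $e_X\colon Z\otimes X\to X\otimes Z$, the family $e_X\otimes\id_Y$ is linear in $Y$. It is linear in $X$ if and only if
\[
(e_{X\otimes FU}\otimes\id_Y)(\id\otimes\sigma_{Y,U})=(\id_X\otimes\sigma_{Z\otimes Y,U})(e_X\otimes\id),
\]
that is, if and only if
\begin{equation}\label{eq:lin}
e_{X\otimes FU}=(\id_X\otimes\sigma_{Z,U})(e_X\otimes\id_{FU}).
\end{equation}
This holds for $(Z,e)\in\Z_\C(\cS)$. Conditions (T1) and (T2) are trivially satisfied, and (T3) is the multiplicativity of $e$.

Morphisms of $\Z_\C(\cS)$ clearly commute with the crossings. The composite 2-crossing of $L_ZL_{Z'}=L_{Z\otimes Z'}$ is given by $(e_X\otimes\id)(\id\otimes e'_X)$, which is the half-braiding of the tensor product. Finally, the four duality morphisms of $Z$ are morphisms in $\Z_\C(\cS)$, and $L$ maps them to those of $L_Z$ by Lemma~\ref{lem:LR}. By Lemma~\ref{lem:doc}, both crossings are dualisable and $E$ is pivotal.
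\end{proof}

\subsection{\texorpdfstring{$E$}{E} is a ribbon functor}

\begin{lemma}
$\Z_\C(\cS)$ is ribbon, and $E$ preserves the braiding and the twist.
\end{lemma}

\begin{proof}
Let $(Z,e)\in\Z_\C(\cS)$ and $f\colon Z\otimes FV\to Z\otimes FU$. Applying (S2), Lemma~\ref{lem:arc}, (S1) and cyclicity in turn gives
\[
t_Z(f)=t_Z\big(f\circ(\theta^r(\theta^l)^{-1}\otimes\id)\big).
\]
By Lemma~\ref{lem:t}(2), $\theta^l=\theta^r$.

For $M=E(Z,e)$ and $N=E(Z',e')$, the morphism $\beta$ in \eqref{eq:braid} is
\[
\beta_{X,Y}=(\id_{Z'}\otimes e_X^{-1}\otimes\id_Y)\circ(e_{Z'\otimes X}\otimes\id_Y)=e_{Z'}\otimes\id_{X\otimes Y}.
\]
Thus $\beta=L(e_{Z'})\otimes_0\id_T$. By \eqref{eq:bubble} and (B),
$c_{M,N}=\phi\cdot L(e_{Z'})\otimes_A\Tr^r_T(\id)=L(e_{Z'})$,
which is the image of the braiding of $\Z_\C(\cS)$. A braided pivotal functor preserves twists.
\end{proof}

\subsection{\texorpdfstring{$E$}{E} is an equivalence}

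\begin{lemma}\label{lem:equiv}
$E$ is fully faithful and essentially surjective.
\end{lemma}

\begin{proof}
A natural transformation $g\colon L_Z\to L_{Z'}$ commutes with the 1-crossings if and only if $g_{X\otimes Y}=g_X\otimes\id_Y$, that is, if and only if $g=L(g_\one)$. It then commutes with the 2-crossings if and only if $g_\one$ commutes with the half-braidings. So $E$ is fully faithful.

Let $(M,s^1,s^2)\in\C_\A$ and put $Z=M(\one)$. The morphisms $\Phi_X=s^1_{\one,X}$ form a linear natural isomorphism $M\to L_Z$. Condition (T1) at $(\one,X,Y)$ reads $\Phi_{X\otimes Y}=(\Phi_X\otimes\id)\circ s^1_{X,Y}$. After transport along $\Phi$ we may therefore assume that $M=L_Z$ and $s^1=\id$.

Put $e_X=s^2_{X,\one}$. Then (T2) at $(X,\one,Y)$ gives $s^2_{X,Y}=e_X\otimes\id_Y$, and (T3) says that $e$ is a half-braiding. As $s^2$ is linear in $X$, equation \eqref{eq:lin} holds, and for $X=\one$ it gives $e_{FU}=\sigma_{Z,U}$. Hence $(Z,e)\in\Z_\C(\cS)$ and $(M,s^1,s^2)=E(Z,e)$.
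\end{proof}

This proves part 1 of Theorem~\ref{thm:main}.

\section{Separable extensions from orbifold data}\label{sec:converse}

Fix an arbitrary orbifold datum $\A=(A,\nu,*,a,\phi)$. Let $\E$ be the category of pairs $(M,s)$, where $M\in{}_A\C_A$ and $s$ is a 1-crossing satisfying (T1). We do not require $s$ to be dualisable. Apart from this, $\E$ is the category $\C_\A^1$ of \cite{Mu}. It is additive, idempotent-complete, and monoidal under composition.

If $s$ is dualisable, then $(M^*,s^*)\in\E$. Indeed, (T1) says that $a$ intertwines two pastings of $s$, and taking mates respects pasting. By Lemma~\ref{lem:doc}, the duality morphisms of $M$ are then morphisms in $\E$.

By (P) there is a functor
\[
\Lambda\colon\M\to\E,\qquad X\mapsto(L_X,\,a_{X,-,-}).
\]
For $(M,s)\in\E$, condition (T1) says precisely that
\begin{equation}\label{eq:ideal}
s_{X,-}\colon(M,s)\circ\Lambda(X)\longrightarrow\Lambda(MX)
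\end{equation}
is an isomorphism in $\E$. We show that $\Lambda$ is an equivalence, and then that $\E$ is the required extension.

\subsection{\texorpdfstring{$\Lambda$}{Lambda} is an equivalence}

\begin{lemma}
$\Lambda$ is fully faithful.
\end{lemma}

\begin{proof}
Abbreviate $M=L_m$ and $N=R_m$. Given $f\colon\Lambda(X)\to\Lambda(Y)$, put $g=f_m\circ(X*\nu_m)\colon NX\to NY$ and
\[
\hat f=\phi\cdot\Big[X\xrightarrow{\tcoev_N}N^*NX\xrightarrow{N^*g}N^*NY\xrightarrow{\ev_N}Y\Big].
\]
If $f=\Lambda(h)$, then $\hat f=h\circ\phi\Tr^l(R_\nu)_X=h$ by (B). Hence $\Lambda$ is faithful.

It remains to show that $\hat f*Z=f_Z$ for all $f$ and $Z$. Let $s=a_{-,m,-}$, with mates as in \eqref{eq:mates}. Naturality of $s$ and the zig-zag identities for $N$ give
\begin{align*}
s^\vee_{NX,Z}\circ(\tcoev_N*Z)&=s_{X,M^*Z}\circ(X*\coev_M),\\
(\ev_N*Z)\circ s^*_{NY,Z}&=(Y*\tev_M)\circ s^{-1}_{Y,M^*Z}.
\end{align*}
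By (L2) we may insert $\id=s^*s^\vee$ after $\tcoev_N*Z$ in the expression for $\hat f*Z$. Moving $s^*$ past $N^*g$ by naturality, we obtain
\[
\hat f*Z=\phi\cdot(Y*\tev_M)\circ s^{-1}_{Y,M^*Z}\circ(g*M^*Z)\circ s_{X,M^*Z}\circ(X*\coev_M).
\]
Since $f$ commutes with the crossings of $\Lambda(X)$ and $\Lambda(Y)$, and $a$ is natural, the three middle factors compose to $f_{MM^*Z}\circ(X*(L_\nu)_{M^*Z})$. Naturality of $f$ and (B) now give
\[
\hat f*Z=f_Z\circ\big(X*\phi\Tr^r(L_\nu)_Z\big)=f_Z .\qedhere
\]
\end{proof}

\begin{lemma}
$\Lambda$ is essentially surjective.
\end{lemma}

\begin{proof}
By (L1), $\Lambda(m)$ has a dual in $\E$ whose duality morphisms are those of $L_m$. Also $L_\nu=\Lambda(\nu_m)$ is a morphism in $\E$. The identity $\phi\Tr^l(L_\nu)=\id$ from (B) therefore exhibits the unit of $\E$ as a retract of $\Lambda(m)^*\circ\Lambda(m)$. By \eqref{eq:ideal}, this object is isomorphic to $\Lambda(X_0)$ with $X_0=L_m^*(m)$. Consequently every $(M,s)\in\E$ is a retract of $(M,s)\circ\Lambda(X_0)\cong\Lambda(MX_0)$. As $\Lambda$ is fully faithful and $\M$ is idempotent-complete, $(M,s)$ lies in the essential image.
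\end{proof}

\subsection{\texorpdfstring{$\E$}{E} is a separable extension}

For $U\in\C$ let $P_U$ be the linear functor $X\mapsto U\otimes X$, where $A$ acts by passing over $U$. Its bimodule is the induced bimodule $U\otimes A$, and $P_UP_V=P_{U\otimes V}$. Moving $U$ under $T$, respectively under a bimodule $M$, defines
\[
P_U(X*Y)\to P_UX*Y\qquad\text{and}\qquad\sigma_{M,U}\colon MP_U\to P_UM .
\]
By naturality of the braiding, $U$ can be slid under $a$ and under any 1-crossing. Hence the first map is a 1-crossing satisfying (T1), and $\sigma_{M,U}$ is a morphism in $\E$ whenever $M$ underlies an object of $\E$. We obtain a monoidal functor $P\colon\C\to\E$.

The $(A\otimes A)$-modules $X\otimes P_UY$ and $(X\lhd U)\otimes Y$ are equal. Under this identification the crossings of the two sides of
\begin{equation}\label{eq:module}
\Lambda(X)\circ P_U=\Lambda(X\lhd U)
\end{equation}
agree, since both move the inner copy of $T$ over $X\otimes U$ and then apply the bimodule morphism representing $a$.

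\begin{lemma}
$\E$ is pivotal, the forgetful functor $\E\to{}_A\C_A$ is pivotal, and $(\E,P,\sigma)$ is a central extension of $\C$.
\end{lemma}

\begin{proof}
By \eqref{eq:t} we have $t_{P_WX}(f)=\tr^l_{W\otimes X}((\id\otimes\nu_X\otimes\id)f)=t_X(\Tr^P_Wf)$. So $P\colon\C\to{}_A\C_A$ is pivotal by Lemma~\ref{lem:anomaly}. As it lifts to $\E$, Lemma~\ref{lem:doc} shows that the crossing of each $P_U$ is dualisable. The crossing of $\Lambda(m)$ is dualisable by (L1). Since $\Lambda$ is essentially surjective, \eqref{eq:module} shows that every object of $\E$ is a retract of some $\Lambda(m)\circ P_U$. By Lemma~\ref{lem:doc}, all objects of $\E$ have dualisable crossings. Thus $\E$ inherits the pivotal structure of ${}_A\C_A$, and $P\colon\C\to\E$ is pivotal. The three conditions on $\sigma$ follow from the hexagon identities in $\C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 2]
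By \eqref{eq:module}, $\Lambda$ is an equivalence of right $\C$-module categories. Take $\cS=\E$ and let $H$ be an inverse of $\Lambda$.

The isomorphism \eqref{eq:ideal} is natural and multiplicative in $(M,s)$. It is also linear in $X$, since $s_{X,P_UY}$ and $s_{X\lhd U,Y}$ are induced by the same bimodule morphism. So it identifies the left multiplication functor $\cS\to{}_A\C_A$, as a monoidal functor, with the forgetful functor. The latter is pivotal, and (S1) follows from Lemma~\ref{lem:LR}.

For $(M,s)=\Lambda(X)$, \eqref{eq:ideal} is the isomorphism
\[
a_{X,Y,-}\colon\Lambda(X)\circ\Lambda(Y)\to\Lambda(X*Y).
\]
We have just seen that it is linear in $Y$. To check linearity in $X$, evaluate $\Lambda(X)\circ\Lambda(Y)\circ P_U$ on $Z\in\M$, which gives a retract of $T\otimes X\otimes T\otimes Y\otimes U\otimes Z$. One of the two composites to be compared moves $U$ under $T\otimes Y$ and then $T$ over $X\otimes U$. The other moves $T$ over $X$ and $U$ under $Y$. These braids are equal, and both composites apply the morphism representing $a$ to $T\otimes T$. Finally, by (P) the isomorphism $a_{X,Y,-}$ intertwines the associator of $\E$ with $a$.

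Thus $(A,\nu,\otimes,\id,\phi)$ is isomorphic to $\A$, and so it satisfies (L2) and (B). By Proposition~\ref{prop:axioms}, (S2) and (S3) hold. Hence $\cS$ is separable and $\A_\cS\cong\A$.
\end{proof}

\begin{remark}\label{rem:redundant}
For every orbifold datum, the product $*$ has the unit object $\Lambda^{-1}(\Id)$, and $(\M,*,a)$ is a pivotal category. Furthermore, the proof of Lemma~\ref{lem:equiv} does not use that $s^1$ and $s^2$ are dualisable. So this requirement can be dropped from Definition~\ref{def:lines}: in the notation of \cite{MR1,HPRW}, conditions (T6) and (T7) follow from (T1)--(T5).
\end{remark}

\section{Applications}

\subsection{Extensions without a group}

Let $\cS$ be a central extension for which $F$ is the inclusion of a full subcategory. Suppose that $\cS=\bigoplus_{i\in I}\cS_i$ is a finite direct sum of right $\C$-module categories, with $\cS_e=\C$ for some $e\in I$. Write $X_e$ for the component of $X$ in $\C$. For fusion categories, such decompositions are the hypergroup gradings considered in \cite{GR}.

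\begin{theorem}\label{thm:crit}
Let $m_i\in\cS_i$ be given for $i\in I$, and put $A_i=(m_i^*\otimes m_i)_e$. Suppose that
\begin{itemize}
\item[(i)] every object of $\cS_i$ is a retract of $m_i\otimes U$ for some $U\in\C$;
\item[(ii)] every linear natural endomorphism of $\Id_{\cS_i}$ has the form $\id\otimes z$ with $z\in\End(\one)$;
\item[(iii)] the left and right dimensions of $m_i$ have the same value $d_i$, and the scalars $\dim A_i$ and $D=\sum_{i\in I}d_i^2/\dim A_i$ are invertible.
\end{itemize}
Then $\cS$ is a separable extension with
\[
A=\bigoplus_{i\in I}A_i,\qquad\nu|_{A_i}=\frac{d_i}{\dim A_i},\qquad\phi=D^{-1}.
\]
The associated orbifold datum has $T=\bigoplus_{i,j,k}(m_k^*\otimes m_i\otimes m_j)_e$, and $\C_\A\cong\Z_\C(\cS)$ as ribbon categories.
\end{theorem}

\begin{proof}
Put $m=\bigoplus_im_i$ and $H(X)=(m^*\otimes X)_e$. Then $H(X\otimes U)=H(X)\otimes U$ and
\begin{equation}\label{eq:adj}
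\Hom_\cS(m\otimes U,X)\cong\Hom_\C(U,HX).
\end{equation}
For $i\neq j$ the object $(m_i^*\otimes m_j)_e$ represents the zero functor, so $H(m)=A$.

The object $m^*\otimes m$ is a symmetric Frobenius algebra in $\cS$ with counit $\varepsilon'=\ev_m$. The subcategory $\bigoplus_{i\neq e}\cS_i$ is stable under tensoring with $\C$ from the right and, by $\sigma$, from the left. Hence $A$ is a subalgebra of $m^*\otimes m$ which is orthogonal to its complement for the Frobenius pairing. So $A$ is a symmetric Frobenius algebra in $\C$ with counit $\varepsilon'$; call its coproduct $\Delta'$. Each $HX$ is an $A$-module, and the right-hand side of \eqref{eq:adj} is $\Hom_A(H(m\otimes U),HX)$. By (i), $H$ is a fully faithful functor to $A$-modules.

It follows that $w=\mu\Delta'\in\End_{AA}(A)$ defines a linear natural endomorphism of $\Id_\cS$. By (ii), $w$ is a scalar $w_i$ on $A_i$. As $A_i$ is symmetric, $\dim A_i=\varepsilon'\mu\Delta'\eta_i=w_id_i$, where $\eta_i$ is the unit of $A_i$. Thus $w_i$ and $d_i$ are invertible. With $\Delta=\Delta'w^{-1}$ and $\varepsilon=\varepsilon'w$, the algebra $A$ is $\Delta$-separable, and $\nu=w^{-1}$. Every $A$-module is now a retract of a free one. Since $\cS$ is idempotent-complete, $H$ is an equivalence.

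By Lemma~\ref{lem:t}(3) and $\varepsilon\nu=\ev_m$, we have $t_m=\tr^l_m$. Both $t$ and $\tr^l$ are cyclic, and both turn $X\otimes W$, for $W\in\C$, into an iterated trace. By (i), $t_X=\tr^l_X$ for all $X$. In particular $t_\one$ is the identity, and (S1) holds.

By (ii), the automorphism $z$ of Lemma~\ref{lem:LR}(3) is a scalar $z_i$ on $\cS_i$. Taking $f=\id_{m_i}$ in that lemma gives $d_i=d_iz_i$. So $z=\id$, which is (S2). Finally $\tr^l_m(\nu_m)=\sum_id_i/w_i=D$, which is (S3). The last claim follows from Theorem~\ref{thm:main}.
\end{proof}

For a simple example without a group, let $\C$ be any finite ribbon category and $\cS=\C\boxtimes\cF$, with $\cF$ a spherical fusion category of non-zero dimension. One takes the simple objects of $\cF$ for the $m_i$, and finds $A_i=\one$ and $D=\dim\cF$.

\subsection{\texorpdfstring{$G$}{G}-crossed ribbon categories}

Let $G$ be a finite group and $\hat\B=\bigoplus_g\B_g$ an idempotent-complete additive $G$-crossed ribbon category with all $\B_g$ non-zero. We use the conventions of \cite[Sec.\,2]{HPRW} and, as there, take the action $\varphi$ to be strict. The crossed braiding is $c_{X,Y}\colon X\otimes Y\to Y\otimes\varphi(h)X$ for $Y\in\B_h$. With $\sigma_{X,U}=c_{X,U}$, the category $\hat\B$ is a central extension of $\B=\B_e$.

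An equivariant object $(Z,\eta)$ has the half-braiding
\begin{equation}\label{eq:half}
e_Y=(\id_Y\otimes\eta_h)\circ c_{Z,Y},\qquad Y\in\B_h .
\end{equation}
This defines a braided pivotal functor $\hat\B^G\to\Z_\B(\hat\B)$. Since $\hat\B^G$ is ribbon \cite[Prop.\,2.4]{HPRW}, Lemma~\ref{lem:arc} shows that left and right traces agree on $\End_{\hat\B}(Z)$. Every object $X$ is a direct summand of the equivariant object $\bigoplus_g\varphi(g)X$, so its left and right dimensions agree.

For fusion categories, the second part of the next lemma is known, cf.\ \cite{GNN,CGPW}.

\begin{lemma}\label{lem:G}
Suppose that each $\B_g$ contains an object $m_g$ of invertible dimension $d_g$.
\begin{enumerate}
\item Let $\xi_Y\colon Y\otimes Z\to Y\otimes Z'$ be natural in $Y\in\B_g$, with $\xi_{U\otimes Y}=\id_U\otimes\xi_Y$ for $U\in\B$. Then $\xi_Y=\id_Y\otimes\zeta$ for a unique $\zeta\colon Z\to Z'$. The same holds with all tensor products reversed.
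\item The functor $\hat\B^G\to\Z_\B(\hat\B)$ is a ribbon equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1: The only candidate is $\zeta=d_g^{-1}\otimes\tr^l_{m_g}(\xi_{m_g})$. As $Y\otimes m_g^*\in\B$, we have $\id_{Y\otimes m_g^*}\otimes\xi_{m_g}=\xi_{Y\otimes m_g^*\otimes m_g}$. Naturality with respect to $\id_Y\otimes d_g^{-1}\ev_{m_g}$ gives $\id_Y\otimes\zeta=\xi_Y$. The reversed statement is proved in the same way.

Part 2: Let $(Z,e)\in\Z_\B(\hat\B)$. Since $e_U=c_{Z,U}$ for $U\in\B$, part 1 applies to $e_Y\circ c_{Z,Y}^{-1}$, $Y\in\B_h$, and to its inverse. So \eqref{eq:half} holds for unique isomorphisms $\eta_h\colon\varphi(h)Z\to Z$. By the crossed hexagon identity and uniqueness, multiplicativity of $e$ is equivalent to $\eta_{hk}=\eta_k\circ\varphi(k)(\eta_h)$. Likewise, a morphism commutes with the half-braidings if and only if it commutes with all $\eta_h$.
\end{proof}

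\begin{corollary}\label{cor:G}
\begin{enumerate}
\item Suppose that $|G|$ is invertible and that each $\B_g$ contains an object $m_g$ of invertible dimension $d_g$. Then $\hat\B$ is a separable extension of $\B$, and $\hat\B^G\cong\B_\A$ as ribbon categories. If $m_e=\one$ and square roots of the $d_g$ are chosen, $\A$ is the orbifold datum of \cite[Sec.\,4]{HPRW}.
\item If $\End(\one)$ is a field, these two hypotheses are necessary for $\hat\B$ to admit the structure of a separable extension of $\B$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part 1: We check the conditions of Theorem~\ref{thm:crit}. Each $X\in\B_g$ is a retract of $m_g\otimes(m_g^*\otimes X)$, which is (i). By Lemma~\ref{lem:G}(1), a linear natural endomorphism of $\Id_{\B_g}$ has the form $z\otimes\id$. This equals $\id\otimes\varphi(g)(z)$ by naturality of the crossed braiding, which gives (ii). The twist $m_g\cong\varphi(g)m_g$ shows that $\varphi(g)(d_g)=d_g$. Hence $\dim A_g=d_g^2$ and $D=|G|$, which is (iii). Now combine Theorem~\ref{thm:crit} with Lemma~\ref{lem:G}(2).

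The resulting datum has
\[
A=\bigoplus_gm_g^*\otimes m_g,\qquad T=\bigoplus_{g,h}m_{gh}^*\otimes m_g\otimes m_h,\qquad\nu|_{A_g}=d_g^{-1},\qquad\phi=|G|^{-1}.
\]
On $T_{g,hk}\otimes T_{h,k}$, the morphism $a$ contracts $m_{hk}\otimes m_{hk}^*$, creates $m_{gh}\otimes m_{gh}^*$ with the factor $d_{gh}^{-1}$, and moves $m_k$ over the other strands. This is $\nu_y\circ\alpha$ for the morphism $\alpha$ of \cite{HPRW}.

Part 2: Let $(A,\nu,H,\phi)$ be a separable structure, and decompose $m=\bigoplus_gm_g$. Every object is a retract of some $m\otimes U$, so all $m_g$ are non-zero. The algebra $A$ is the internal endomorphism algebra of $m$, which is $\bigoplus_gm_g^*\otimes m_g$. Since $\B$ is a full subcategory, $t_\one$ is multiplication by a scalar $\lambda$. By (S1) and Lemma~\ref{lem:t}(2),\,(3), we have $\lambda\neq0$ and $\varepsilon\nu=\lambda\,\ev_m$. The coproduct $\Delta'$ belonging to the counit $\ev_m$ satisfies $\mu\Delta'=d_g$ on $m_g^*\otimes m_g$, where $d_g=\dim m_g$. So $\mu\Delta=\id$ reads $d_g\,\nu=\lambda$ on this summand, and $d_g\neq0$. Then (S3) becomes $\lambda|G|=\phi^{-1}$, and $|G|\neq0$.
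\end{proof}

\subsection{Non-semisimple modular categories}\label{sec:modular}

Let $\Bbbk$ be an algebraically closed field. A braided finite tensor category over $\Bbbk$ is \emph{non-degenerate} if its M\"uger centre is trivial, and \emph{modular} if it is in addition ribbon. Two non-degenerate categories are \emph{Witt equivalent} if they become braided equivalent after multiplication with Drinfeld centres of finite tensor categories \cite[Def.\,6.23]{LW2}. An orbifold datum is \emph{simple} if the unit of $\C_\A$ has endomorphism algebra $\Bbbk$.

Below, tensor functors are exact and $\Bbbk$-linear, and tensor subcategories are full and closed under subquotients. We use the following results.
\begin{itemize}
\item[(F1)] The centre of an indecomposable finite multitensor category is braided equivalent to the centre of any of its diagonal components, and these are finite tensor categories \cite[Thm.\,2.5.1]{KZ2}.
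\item[(F2)] A braided finite tensor category $\D$ is non-degenerate if and only if $\D\boxtimes\D^\rev\to\Z(\D)$ is an equivalence \cite[Thm.\,1.1]{Sh}. In particular, Deligne products of non-degenerate categories are non-degenerate, and so are centres of finite tensor categories \cite[Prop.\,4.4]{ENO}.
\item[(F3)] If $\D$ is a tensor subcategory of a non-degenerate category $\Z$, with centraliser $\D'$, then $\FPdim\D\cdot\FPdim\D'=\FPdim\Z$ \cite[Thm.\,4.9]{Sh}.
\item[(F4)] A surjective tensor functor $\D_1\to\D_2$ between finite tensor categories, with right adjoint $J$, satisfies $\FPdim J(\one)=\FPdim\D_1/\FPdim\D_2$. A surjective tensor functor, or the inclusion of a tensor subcategory, is an equivalence if the two categories have equal Frobenius--Perron dimension \cite[Sec.\,6.2,\,6.3]{EGNO}.
\end{itemize}

\begin{theorem}\label{thm:modular}
Let $\C$ be a modular tensor category, not necessarily semisimple, and let $\A$ be a simple orbifold datum in $\C$. Then $\C_\A$ is a modular tensor category, and there is a finite tensor category $\cF$ with a braided equivalence
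\[
\C^\rev\boxtimes\C_\A\cong\Z(\cF).
\]
In particular, $\C_\A$ is Witt equivalent to $\C$.
\end{theorem}

\begin{proof}
We first recall why a braided tensor functor $K\colon\D_1\to\D_2$ between braided finite tensor categories is an equivalence onto a tensor subcategory if $\D_1$ is non-degenerate. We may assume that $K$ is surjective. Let $J$ be its right adjoint, with counit $\epsilon\colon KJ(\one)\to\one$. By rigidity, the adjunct $p\colon J(\one)\otimes U\to JK(U)$ of $\epsilon\otimes\id$ is an isomorphism. If $b$ is the double braiding of $J(\one)$ and $U$, then $(\epsilon\otimes\id)K(b)=\epsilon\otimes\id$ by naturality of the braiding in $\D_2$. So $pb=p$, and $J(\one)$ is transparent. It is therefore a multiple of $\one$, and $\Hom(\one,J(\one))=\Bbbk$ gives $J(\one)\cong\one$. Now apply (F4).

By Theorem~\ref{thm:main}, $\C_\A\cong\Z_\C(\cS)$ as ribbon categories, for a separable extension $\cS$. As $\cS\cong\M$ is a finite abelian category and is rigid, it is a finite multitensor category. It is indecomposable because $\End_{\Z(\cS)}(\one)=\Bbbk$. By (F1) and (F2), $\Z(\cS)\cong\Z(\cF)$ for a finite tensor category $\cF$, and this category is non-degenerate.

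The braided functor $\C^\rev\to\Z(\cS)$ is exact, since $FU=\one\lhd U$. By the first paragraph it is an equivalence onto a tensor subcategory $\D$, and by definition $\D'=\Z_\C(\cS)$. The rest follows M\"uger's factorisation argument, as in \cite{LW1}. By (F3) and (F4) we have $\D''=\D$. So the M\"uger centre of $\D'$ is $\D'\cap\D$, which is trivial, and $\C_\A$ is modular. The tensor product defines a braided tensor functor $\D\boxtimes\D'\to\Z(\cS)$ with non-degenerate source. It is an embedding by the first paragraph, and an equivalence by (F3) and (F4).

Multiplying this equivalence by $\C$ and using (F2) gives $\Z(\C)\boxtimes\C_\A\cong\C\boxtimes\Z(\cF)$.
\end{proof}

\begin{remark}
For modular fusion categories, Theorem~\ref{thm:modular} is proved in \cite{MR1,Mu}, and \cite{Mu} also shows the converse: Witt equivalent categories are orbifolds of each other. This converse fails without semisimplicity. For non-semisimple modular $\C$, the category $\C\boxtimes\C^\rev\cong\Z(\C)$ is Witt equivalent to the category of vector spaces, but every simple orbifold of the latter is semisimple by \cite{MR1}.
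\end{remark}

\end{document}
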